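\documentclass{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\gldim}{gl.dim}
\DeclareMathOperator{\projdim}{proj.dim}
\newcommand{\fm}{\mathfrak{m}}

\title[Pure subrings, direct summands and global dimensions]
{Pure subrings, direct summands and global dimensions of endomorphism rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This note has two purposes. The first is to give a short proof of Yasuda's
theorem on the global dimension of the endomorphism ring attached to a pure
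subring of a ring of finite Cohen-Macaulay type. Both the upper and the lower
bound come from tensoring a resolution with one projective module. The second
is to show that for a pure subring of a regular local ring, the depth count can
be replaced by an averaging identity, as in Maschke's theorem.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Pure subrings and NCRs (Section \ref{sec-NCR})}

An endomorphism ring $\End_R(M)$ of finite global dimension is called a NCR
(noncommutative resolution) of $R$. If it is also CM (maximal Cohen-Macaulay)
over $R$, it is called a NCCR (noncommutative crepant resolution), after
Van den Bergh \cite{VdB}. One source of NCRs is the following result.

\begin{thm}[Leuschke \cite{Leu}]\label{thm-Leuschke}
Let $S$ be a $d$-dimensional CM local ring of finite CM type with a CM
generator $M$. Then $\gldim \End_S(M)\le\max\{d,2\}$, with equality for
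$d\ge 2$.
\end{thm}

Yasuda extended it to pure subrings, which need not have finite CM type:

\begin{thm}[{\cite[Theorem 2.6]{Yas}; Theorem \ref{thm-main} below}]
\label{thm-intro}
Let $R\subset S$ be a module-finite pure extension, with $R$ Noetherian local
of dimension $d$ and $S$ CM. Let $M$ be a CM generator over $S$ such that
$\Hom_R(S,M)$ is CM. Then
\[
d\le \gldim\End_R(M)\le\max\{d,2\}.
\]
\end{thm}

In particular, if $S$ is regular and $\End_R(S)$ is CM, then $\End_R(S)$ is a
NCCR. Liedtke and Yasuda \cite[\S 2]{LY} use this for quotients by finite
group schemes.

To our knowledge, the only earlier proof of Theorem \ref{thm-intro} is the one
in \cite{Yas}. It introduces a second ring $\End_S(M)$, sets up a
projectivization equivalence for each of the two endomorphism rings, and
compares these by means of a restriction functor and a tensor-Hom adjunction.
The lower bound is quoted from Ramras \cite{Ram}.

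We will use none of this. Put $\Lambda:=\End_R(M)$ and $P:=\Hom_R(S,M)$. Our
observation is that, as left $\Lambda$-modules,
\begin{center}
\emph{$M$ is a direct summand of $P$, and $P$ is a direct summand of a free
module.}
\end{center}
Tensoring with $P$ therefore turns a free resolution over $\Lambda$ directly
into a resolution by CM $S$-modules, and both bounds can be read off from
there. Theorem \ref{thm-Leuschke} is not used; it is the case $R=S$.

Two ideas are retained from earlier work. Counting depths along a resolution is
Leuschke's method \cite{Leu}, which goes back to Auslander (see also
\cite[\S 3]{DH}). Using purity to split an $R$-module $L$ off
$\Hom_R(S,L)$ is the last step of Yasuda's proof.

\subsection{Averaging over a pure subring (Section \ref{sec-averaging})}

Section \ref{sec-NCR} contains the whole proof of Theorem \ref{thm-intro}.
Independently of it, we will see that the splitting of $M$ off $P$ gives a
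comparison theorem which needs no hypothesis on depth or on chain conditions:

\begin{thm}[Theorem \ref{thm-averaging}]
Let $R\subset S$ be an extension of commutative rings which splits over $R$,
and $M$ an $S$-module with $\Hom_R(S,M)\in\add({}_SM)$. Then
\[
\gldim\End_R(M)\le\gldim\End_S(M).
\]
\end{thm}

Taking $M=S$ yields the upper bound for regular $S$ at once.

The proof exhibits a separability element, and the passage from such an element
to a bound on global dimension is classical \cite{HS}. Sugano
\cite[Theorem 7]{Sug} showed that $\End_R(S)$ is separable over $S$ when the
extension is split and $S$ is a progenerator over $R$. In our situation $S$ is
usually not projective over $R$, and the point is that projectivity of
$\End_R(M)$ over $\End_S(M)$ suffices. Related comparisons are due to Bergh and
Erdmann \cite[\S 2]{BE} for finite dimensional algebras, and to Hirano
\cite[Theorem 1.1]{Hir} for small actions of finite groups of invertible order.

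\subsection{Convention}

Except in Theorem \ref{thm-averaging}, $(R,\fm)$ is a commutative Noetherian
local ring of dimension $d$, $S\supset R$ is a commutative module-finite
extension, and modules are finitely generated. Depth is always measured over
$R$, and the zero module has infinite depth. A ring or a module is \emph{CM} if
its depth is at least $d$. In \cite{Yas}, $R$ is moreover a complete domain and
$S$ is torsion-free over it; we do not need these assumptions.

\section{NCRs of pure subrings}\label{sec-NCR}

\subsection{Preliminaries}

We write $X\mid Y$ if $X$ is isomorphic to a direct summand of $Y$. For a
module $M$ over a ring $T$, we denote by $\add({}_TM)$ the class of $T$-modules
$X$ with $X\mid M^{k}$ for some $k$.

\begin{defn}
The extension $R\subset S$ is \emph{pure} if the inclusion has an $R$-linear
retraction. An $S$-module $M$ is a \emph{CM generator} if $\add({}_SM)$ is the
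class of all CM $S$-modules.
\end{defn}

For complete $R$, the Krull-Schmidt theorem shows that a CM generator is just a
CM module having every indecomposable CM $S$-module as a summand. It exists
exactly when $S$ has finite CM type.

We quote two standard facts. First, the left and right global dimensions of a
two-sided Noetherian ring, such as $\End_R(M)$, agree and can be computed on
finitely generated modules \cite{Aus}. Second, given an exact sequence of
$R$-modules
\[
0\to K\to C_{n-1}\to\cdots\to C_0\to Z\to 0
\]
with every $C_i$ CM, the depth lemma \cite[Proposition 1.2.9]{BH} says:
\begin{enumerate}
\item[(D1)] if $n\ge d$, then $K$ is CM;
\item[(D2)] if $K$ is CM, then $\depth Z\ge d-n$.
\end{enumerate}

\subsection{The global dimension}

\begin{thm}\label{thm-main}
Suppose that $S$ is CM with a CM generator $M$, that $R\subset S$ is pure, and
that $\Hom_R(S,M)$ is CM. Then
\[
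d\le\gldim\End_R(M)\le\max\{d,2\}.
\]
Thus $\End_R(M)$ is a NCR, and its global dimension is $d$ whenever $d\ge2$.
\end{thm}

\begin{proof}
Put $\Lambda:=\End_R(M)$ and $P:=\Hom_R(S,M)$. The ring $S$ acts on $P$ through
the source and $\Lambda$ acts on the left through the target. These actions
commute, and they agree on $R$. Since the extension is pure and $S$ is CM, we
have $R\mid S\mid M^k$ as $R$-modules, for some $k$. Applying $\Hom_R(-,M)$
gives
\begin{equation}\label{eq-summands}
M\mid P\mid\Lambda^k\qquad\text{as left $\Lambda$-modules.}
\end{equation}
In particular $P\ne0$, and $-\otimes_\Lambda P$ is an exact functor from right
$\Lambda$-modules to $S$-modules.

\emph{The upper bound.} Let $n:=\max\{d,2\}$. For a right $\Lambda$-module $A$,
choose an exact sequence
\[
\Lambda^{r_{n-1}}\xrightarrow{\ \delta\ }\Lambda^{r_{n-2}}\to\cdots\to
\Lambda^{r_0}\to A\to0 .
\]
View $\delta$ as a matrix over $\Lambda$, and for a left $\Lambda$-module $N$
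put
\[
K(N):=\Ker(\delta\colon N^{r_{n-1}}\to N^{r_{n-2}}).
\]
We must show that the $n$-th syzygy $K(\Lambda)$ of $A$ is projective.
Tensoring with $P$, we get an exact sequence of $S$-modules
\[
0\to K(P)\to P^{r_{n-1}}\to\cdots\to P^{r_0}\to A\otimes_\Lambda P\to0 .
\]
By (D1), $K(P)$ is a CM $S$-module, so it lies in $\add({}_SM)$. By
\eqref{eq-summands}, $K(M)\mid K(P)$ as $R$-modules, so
$K(M)\in\add({}_RM)$. As $\Hom_R(M,-)$ is left exact,
\[
K(\Lambda)=\Hom_R(M,K(M)),
\]
and this is a summand of a free right $\Lambda$-module.

\emph{The lower bound.} Take a projective resolution of the right module
$\Lambda/\fm\Lambda$, of length $l$ say. Tensoring with $P$ gives a resolution
of $P/\fm P$ of length $l$ by CM modules. By Nakayama's lemma $P/\fm P$ is
nonzero, so it has depth zero. Hence $l\ge d$ by (D2).
\end{proof}

\begin{cor}[{\cite[Corollary 2.11]{Yas}}]\label{cor-regular}
If $S$ is regular local, $R\subset S$ is pure and $\End_R(S)$ is CM, then
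$\End_R(S)$ is a NCCR.
\end{cor}

\begin{proof}
CM $S$-modules are free by the Auslander-Buchsbaum formula, so we may take
$M=S$.
\end{proof}

\section{Averaging over a pure subring}\label{sec-averaging}

In the next theorem, rings need not be Noetherian, modules need not be finitely
generated, and $\gldim$ stands for the left global dimension.

\begin{thm}\label{thm-averaging}
Let $R\subset S$ be commutative rings and $\pi\colon S\to R$ an $R$-linear map
with $\pi(1)=1$. Let $M$ be an $S$-module such that $P:=\Hom_R(S,M)$, with $S$
acting through the source, lies in $\add({}_SM)$. Then
\[
\gldim\End_R(M)\le\gldim\End_S(M).
\]
\end{thm}

\begin{proof}
Put $\Gamma:=\End_S(M)\subset\Lambda:=\End_R(M)$. Each $\lambda\in\Lambda$
induces by composition an $S$-linear map $\lambda_*\colon P\to P$. Define
$\Lambda$-linear maps
\[
\varepsilon\colon P\to M,\quad f\mapsto f(1),\qquad\qquad
\sigma\colon M\to P,\quad m\mapsto(s\mapsto\pi(s)m),
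\]
so that $\varepsilon\sigma=1$. By hypothesis there are finitely many $S$-linear
maps $u_i\colon M\to P$ and $v_i\colon P\to M$ with $\sum_iu_iv_i=1$. Set
\[
e:=\sum_i\varepsilon u_i\otimes v_i\sigma\in\Lambda\otimes_\Gamma\Lambda .
\]
Multiplication sends $e$ to $\varepsilon\sigma=1$. For $\lambda\in\Lambda$, the
maps $v_j\lambda_*u_i$ belong to $\Gamma$, and therefore
\[
\lambda e
=\sum_{i,j}\varepsilon u_j(v_j\lambda_*u_i)\otimes v_i\sigma
=\sum_j\varepsilon u_j\otimes v_j\lambda_*\sigma
=e\lambda .
\]
Hence for every left $\Lambda$-module $A$, the map
$a\mapsto\sum_i\varepsilon u_i\otimes v_i\sigma a$ is a $\Lambda$-linear section
of the multiplication $\Lambda\otimes_\Gamma A\to A$.

By adjunction $\Lambda\cong\Hom_S(M,P)$ as right $\Gamma$-modules, so $\Lambda$
is projective over $\Gamma$ on the right. Thus $\Lambda\otimes_\Gamma-$
preserves projective resolutions, and
\[
\projdim_\Lambda A\le\projdim_\Lambda(\Lambda\otimes_\Gamma A)
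\le\projdim_\Gamma A. \qedhere
\]
\end{proof}

\begin{proof}[Second proof of Corollary \ref{cor-regular}]
Being CM, the $S$-module $\Hom_R(S,S)$ is free. Theorem \ref{thm-averaging}
with $M=S$ gives $\gldim\End_R(S)\le\gldim S=d$.
\end{proof}

\begin{ex}
Suppose that $R=S^G$ for a finite group $G$ whose order is invertible in $S$,
and that $\End_R(S)$ is the skew group ring $S*G$. Take $M=S$, let $\pi$ be the
Reynolds operator, and use the $S$-basis $G$ of $P$ to define the $u_i$ and
$v_i$. Then $e=\frac{1}{\sharp G}\sum_{g\in G}g\otimes g^{-1}$, which is the
average used in Maschke's theorem. Theorem \ref{thm-averaging} supplies such an
average when there is no group, for instance for purely inseparable extensions.
\end{ex}

\begin{rem}
In the situation of Theorem \ref{thm-main}, $P$ is CM and so lies in
$\add({}_SM)$. For local $S$, Theorem \ref{thm-averaging} therefore also
deduces the upper bound in Yasuda's theorem from Leuschke's
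Theorem \ref{thm-Leuschke}.
\end{rem}

\end{document}
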